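\documentclass[10pt]{amsart}

\usepackage[square,compress,comma,numbers,sort]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsfonts,mathtools}

\DeclareMathOperator{\cov}{\mathbb{C}ov}
\DeclareMathOperator{\var}{\mathbb{V}ar}
\DeclareMathOperator{\diag}{diag}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ta}{\widetilde{\vk a}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[Simultaneous ruin via log-concavity]{Simultaneous ruin in the multivariate Gaussian risk model:
a short proof via log-concavity}
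\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Let $\vk X=A\vk Z$, where $A$ is an invertible matrix and the coordinates of $\vk Z$ are independent
Gaussian processes with stationary increments that satisfy Berman's condition.
Bisewski, D\c{e}bicki and Kriukov proved that
\[
\pk{\exists_{t\in[0,T]}:\vk X(t)-\vk ct>u\vk a}\sim\mathcal C\cdot\pk{\vk X(T)-\vk cT>u\vk a},
\qquad u\to\infty,
\]
with an explicit constant $\mathcal C$. We give a short proof of this theorem in its full generality.
Thanks to log-concavity, logarithmic tail asymptotics suffice for comparing the two probabilities,
and $\mathcal C$ comes out of a geometric series.

\section{Introduction}

Let $Z_1,\ldots,Z_d$ be independent, continuous, centered Gaussian processes with stationary increments,
and put $\vk X=A(Z_1,\ldots,Z_d)^\top$ for an invertible matrix $A$.
Given $T>0$, $\vk c\in\R^d$ and a vector $\vk a\in\R^d$ with at least one positive coordinate, we compare
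\[
p(u):=\pk{\exists_{t\in[0,T]}:\vk X(t)-\vk ct>u\vk a}
\quad\text{and}\quad
q(u):=\pk{\vk X(T)-\vk cT>u\vk a}.
\]
In risk theory, $p(u)$ is the chance that $d$ lines of business with capitals $ua_i$, premium rates $c_i$
and claims $X_i$ are all in deficit at a common instant of $[0,T]$.

The main theorem of Bisewski, D\c{e}bicki and Kriukov \cite{BDK}, restated below as Theorem \ref{th.exact},
identifies the limit of $p(u)/q(u)$ under Berman's condition $\var Z_i(t)=o(t)$, $t\to0$.
Its proof in \cite{BDK} takes fourteen lemmas. It cuts $[0,T]$ into six pieces, establishes Lipschitz
continuity in $t$ of the solution of a quadratic program, and finds the exact asymptotics of both $p(u)$
and $q(u)$. The last task calls for sorting the coordinates into three classes and for an integrable
majorant on $\R^d$ that is uniform over a growing number of time blocks.

None of these steps is needed here. The proof in this note rests on two observations.
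\begin{itemize}
\item[(i)] The survival function of $\vk X(T)$ is log-concave. Hence its \emph{logarithmic} asymptotics
determine the \emph{exact} limiting effect of moving the corner of the orthant by $\vk x/u$,
and a supporting hyperplane bounds this effect for all $\vk x$ at once.
\item[(ii)] On the event of ruin, the path near $T$ is close to a straight line. The points of a grid
on this line that fall in the orthant are consecutive. Counting the last of them turns
the probability of ruin into a series of orthant probabilities, which by (i) is geometric in the limit.
\end{itemize}
All coordinates are treated alike, and no Gaussian density is ever written down.
Apart from the law of the supremum of a Brownian motion with negative drift, we quote three textbook
results: the Gaussian large deviation principle, Pr\'ekopa's theorem and the Sudakov--Fernique inequality.

For $d=1$ the theorem goes back to Berman \cite{Ber85}; see \cite{Tal88} for a general criterion and
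\cite{DeR02} for processes with drift. Logarithmic asymptotics in the vector-valued case were found in
\cite{DKMR10}. For centered vector-valued processes with power-type covariance expansions, a constant
of the same form as $\mathcal C$ was obtained in \cite[Theorem 2.4]{DHW20}, and the method of that paper
is extended to path functionals in \cite{INS26}. Both works separate the active coordinates from the
others. Theorem 4.7 of the recent preprint \cite{SV26} concerns simultaneous exceedances on $[0,T]$
with an affine trend and may also cover Theorem \ref{th.exact}. We have seen only excerpts of that
preprint, without the proof, so we cannot compare its argument with ours.

Several ingredients are borrowed. The time scale $u^{-2}$ and the regression on $\vk X(T)$ are standard
and are used in \cite{BDK,DHW20}. The limit in (i) can also be read off from exact Gaussian tail
asymptotics \cite{Has19}; we derive it by the classical argument that gradients of convex functions
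converge when the functions do \cite[Theorem 25.7]{Roc70}. The counting in (ii) is a discrete, pre-limit
relative of the calculation in \cite[Lemma 5.3]{DHW20}. Applying the Sudakov--Fernique inequality
to convex functions of a supremum is an idea found in \cite{Vit00}.

\section{Notation}

Bold letters denote column vectors in $\R^d$, and $\vk 1=(1,\ldots,1)^\top$.
Inequalities between vectors and the positive part $\vk x^+$ are understood coordinatewise.
We write $\sprod{\vk x,\vk y}=\vk x^\top\vk y$, $\norm{\vk x}=\max_i|x_i|$ and $\N_0=\{0,1,\ldots\}$.
Throughout, $u$ is tacitly large.

With $v_i(t):=\var Z_i(t)$, the covariance matrix of $\vk X(t)$ is $\Sigma(t)=A\diag(v_i(t))A^\top$.
Put $\Sigma:=\Sigma(T)$, which is positive definite under the assumptions below, and
\[
\Lambda(\vk y):=\min_{\vk x\ge\vk y}\tfrac12\vk x^\top\Sigma^{-1}\vk x,\qquad \vk y\in\R^d.
\]
Let $\ta$ be the minimizer for $\vk y=\vk a$, unique by strict convexity, and let
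$\vk\lambda:=\Sigma^{-1}\ta$. Then $\vk\lambda\neq\vk 0$, because $\ta\ge\vk a$ has a positive coordinate.
Also $\vk\lambda\ge\vk 0$, because increasing a coordinate of $\ta$ cannot decrease the quadratic form.

We run time backwards from $T$ and rescale:
\[
\vk\xi_u(r):=u\bigl(\vk X(t)-\vk ct-u\vk a\bigr)\ \text{ at }\ t=T-r/u^2,\quad r\in[0,Tu^2],
\qquad \vk\xi_u:=\vk\xi_u(0).
\]
In this notation $p(u)=\pk{\exists_r:\vk\xi_u(r)>\vk 0}$ and $q(u)=\pk{\vk\xi_u>\vk 0}$.
Finally, for $\vk w\in\R^d$ with $\sprod{\vk\lambda,\vk w}>0$, set
\[
\mathcal S(\vk w):=\frac{1-e^{-\sprod{\vk\lambda,\vk w^+}}}{1-e^{-\sprod{\vk\lambda,\vk w}}}.
\]

\section{Main Result}

Let $Z_1,\ldots,Z_d$ be as in the Introduction. The hypotheses of \cite{BDK} are that, for every $i$,
\begin{itemize}
\item[{\bf B0.}] $v_i$ is continuously differentiable and strictly increasing on $[0,T]$, with $v_i(0)=0$;
\item[{\bf BI.}] $\dot v_i(T)>0$;
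\item[{\bf BII.}] $v_i(t)/t\to0$ as $t\downarrow0$.
\end{itemize}
Put $Q:=\diag(\dot v_i(T)/v_i(T))$ and
\[
\vk b:=\tfrac12AQA^{-1}\ta=\tfrac12A\diag(\dot v_i(T))A^\top\vk\lambda .
\]
The second expression and {\bf BI} show that $\sprod{\vk\lambda,\vk b}>0$.
Since $\vk\lambda\ge\vk 0$, the constant of \cite{BDK} can be written as
\begin{equation}\label{def:C}
\mathcal C:=\frac{\sum_{i=1}^d\max\bigl(\lambda_i(AQA^{-1}\ta)_i,0\bigr)}
{\sum_{i=1}^d\lambda_i(AQA^{-1}\ta)_i}
=\frac{\sprod{\vk\lambda,\vk b^+}}{\sprod{\vk\lambda,\vk b}}\in[1,\infty).
\end{equation}

\begin{theo}[Bisewski, D\c{e}bicki and Kriukov]\label{th.exact}
Assume {\bf B0--BII}. For every invertible $A$, every $\vk a\in\R^d\setminus(-\infty,0]^d$
and every $\vk c\in\R^d$,
\[
\lim_{u\to\infty}\frac{p(u)}{q(u)}=\mathcal C .
\]
\end{theo}

\begin{remark}
Assumption {\bf B0} is used only to know that $v_i(0)=0$, that $v_i(t)<v_i(T)$ for $t<T$,
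and that $v_i$ has a left derivative at $T$.
\end{remark}

\section{Proof of Main Result}

We first deduce the theorem from Lemmas \ref{lem:ratio}--\ref{lem:grid}, which are stated right after
this proof. Their roles are as follows.
\begin{itemize}
\item[$\diamond$] Lemma \ref{lem:ratio} is observation (i).
\item[$\diamond$] Lemma \ref{lem:local} says that, outside a negligible event $N_u$, ruin occurs
only near $T$ and only when $\vk X(T)/u$ is near $\ta$.
\item[$\diamond$] Lemma \ref{lem:line} says that then $\vk\xi_u(r)$ is within $\ep r+M_u$ of
$\vk\xi_u-r\vk b$, where $M_u$ is small and independent of $\vk\xi_u$.
\item[$\diamond$] Lemma \ref{lem:grid} sums the series from observation (ii).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th.exact}]
Fix $\ep\in(0,1)$ so small that the vectors
\[
\vk w_1:=\ep(\vk b-\ep\vk 1),\qquad \vk w_2:=\ep(\vk b+\ep\vk 1)
\]
satisfy $\sprod{\vk\lambda,\vk w_j}>0$ and $\norm{\vk w_j}\le1$.
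Take $N_u,\delta_u$ from Lemma \ref{lem:local} and $M_u$ from Lemma \ref{lem:line}.
As $\pk{N_u}=o(q(u))$, we may argue on the complement of $N_u$.

Suppose that $\vk\xi_u(r)>\vk 0$ for some $r$. By \eqref{eq:local}, the bound \eqref{eq:line} applies
at $r$. With $k=\lfloor r/\ep\rfloor$ it gives
\[
\vk\xi_u+M_u\vk 1>(r/\ep)\,\vk w_1\ge k\vk w_1-\norm{\vk w_1}\vk 1 .
\]
Conversely, suppose that $\vk\xi_u-M_u\vk 1>k\vk w_2$ for some integer $k\in[0,u]$.
Then $\vk\xi_u>-u\vk 1$, so \eqref{eq:local} with $r=0$ yields $\norm{\vk X(T)/u-\ta}\le\delta_u$.
Hence \eqref{eq:line} applies at $r=k\ep\le u\le\delta_uu^2$, and ruin occurs:
\[
\vk\xi_u(k\ep)\ge\vk\xi_u-M_u\vk 1-k\vk w_2>\vk 0 .
\]
By Lemma \ref{lem:grid}, these two implications give
\[
\mathcal S(\vk w_2)\le\liminf_{u\to\infty}\frac{p(u)}{q(u)}
\le\limsup_{u\to\infty}\frac{p(u)}{q(u)}
\le e^{\norm{\vk w_1}\sprod{\vk\lambda,\vk 1}}\mathcal S(\vk w_1).
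\]
As $\ep\to0$ we have $\vk w_j/\ep\to\vk b$, so both bounds tend to
$\sprod{\vk\lambda,\vk b^+}/\sprod{\vk\lambda,\vk b}=\mathcal C$.
\end{proof}

\begin{lem}\label{lem:ratio}
There are vectors $\vk\lambda_u\to\vk\lambda$ such that, for all $\vk x\in\R^d$,
\[
\Psi_u(\vk x):=\frac{\pk{\vk\xi_u>\vk x}}{q(u)}\le e^{-\sprod{\vk\lambda_u,\vk x}}
\qquad\text{and}\qquad
\lim_{u\to\infty}\Psi_u(\vk x)=e^{-\sprod{\vk\lambda,\vk x}} .
\]
\end{lem}

\begin{lem}\label{lem:local}
There are events $N_u$ with $\pk{N_u}=o(q(u))$ and numbers $\delta_u\ge1/u$ with $\delta_u\to0$
such that, outside $N_u$, for every $r\in[0,Tu^2]$,
\begin{equation}\label{eq:local}
\vk\xi_u(r)>-u\vk 1\quad\Longrightarrow\quad
r\le\delta_uu^2\ \text{ and }\ \norm{\vk X(T)/u-\ta}\le\delta_u .
\end{equation}
\end{lem}

\begin{lem}\label{lem:line}
Let $\ep>0$ and $0<\delta_u\to0$. There are random variables $M_u\ge0$, independent of $\vk\xi_u$,
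such that $\E{e^{LM_u}}\to1$ for every $L>0$ and, for large $u$,
\begin{equation}\label{eq:line}
\norm{\vk\xi_u(r)-\vk\xi_u+r\vk b}\le\ep r+M_u
\end{equation}
whenever $0\le r\le\delta_uu^2$ and $\norm{\vk X(T)/u-\ta}\le\delta_u$.
\end{lem}

\begin{lem}\label{lem:grid}
Let $M_u$ be as in Lemma \ref{lem:line}, and let $\vk x,\vk w\in\R^d$ with $\sprod{\vk\lambda,\vk w}>0$.
For either choice of sign,
\[
\lim_{u\to\infty}\frac{\pk{\exists_{k\in\N_0}:\vk\xi_u\pm M_u\vk 1>\vk x+k\vk w}}{q(u)}
=e^{-\sprod{\vk\lambda,\vk x}}\mathcal S(\vk w).
\]
The limit is the same if $k$ is restricted to $k\le u$.
\end{lem}

\subsection{Proofs of Lemma \ref{lem:ratio} and Lemma \ref{lem:local}}

Both proofs use the Gaussian large deviation principle \cite[Section 3.4]{DS89}.
If $W$ is a centered Gaussian element of a separable Banach space $\mathcal E$, then
\[
\mathcal R(f):=\sup_{\ell\in\mathcal E^*}\bigl(\ell(f)-\tfrac12\var\ell(W)\bigr),\qquad f\in\mathcal E,
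\]
has compact sublevel sets, and for every Borel set $F\subset\mathcal E$ and fixed $g\in\mathcal E$,
\begin{equation}\label{eq:ldp}
-\inf_{F^\circ}\mathcal R\le\liminf_{u\to\infty}\frac{\ln\pk{W+g\in uF}}{u^2}
\le\limsup_{u\to\infty}\frac{\ln\pk{W+g\in uF}}{u^2}\le-\inf_{\overline F}\mathcal R .
\end{equation}
The usual statement has $g=0$; adding $g/u\to0$ to $W/u$ does not affect it
\cite[Theorem 4.2.13]{DZ98}.
We also use Pr\'ekopa's theorem \cite{Pre73}: if a random vector $\vk W$ has a log-concave density,
then $\vk y\mapsto\pk{\vk W>\vk y}$ is log-concave.

\begin{proof}[Proof of Lemma \ref{lem:ratio}]
The functions
\[
\Lambda_u(\vk y):=-u^{-2}\ln\pk{\vk X(T)-\vk cT>u\vk y},\qquad\vk y\in\R^d,
\]
are finite, and convex by Pr\'ekopa's theorem. They converge pointwise to $\Lambda$, by \eqref{eq:ldp}
for $W=\vk X(T)$, where $\mathcal R(\vk x)=\frac12\vk x^\top\Sigma^{-1}\vk x$.
The point is that
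\[
-\ln\Psi_u(\vk x)=\frac{\Lambda_u(\vk a+u^{-2}\vk x)-\Lambda_u(\vk a)}{u^{-2}}
\]
is a difference quotient of $\Lambda_u$. Let $\vk\lambda_u$ be a subgradient of $\Lambda_u$ at $\vk a$.
For $h\ge u^{-2}$, convexity gives
\begin{equation}\label{eq:convex}
\frac{\Lambda_u(\vk a)-\Lambda_u(\vk a-h\vk x)}{h}\le\sprod{\vk\lambda_u,\vk x}
\le-\ln\Psi_u(\vk x)\le\frac{\Lambda_u(\vk a+h\vk x)-\Lambda_u(\vk a)}{h}.
\end{equation}
The middle inequality is the asserted bound. Next, since $\ta\pm h\vk x\ge\vk a\pm h\vk x$,
\[
\Lambda(\vk a\pm h\vk x)\le\mathcal R(\ta\pm h\vk x)
=\Lambda(\vk a)\pm h\sprod{\vk\lambda,\vk x}+h^2\mathcal R(\vk x).
\]
So, as $u\to\infty$, the first term in \eqref{eq:convex} has limit at least
$\sprod{\vk\lambda,\vk x}-h\mathcal R(\vk x)$, and the last has limit at most
$\sprod{\vk\lambda,\vk x}+h\mathcal R(\vk x)$. As $h>0$ is arbitrary, both inner terms converge to
$\sprod{\vk\lambda,\vk x}$. This holds for every $\vk x$, which proves the two remaining claims.
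\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We apply \eqref{eq:ldp} to $W=\vk X$ in $C([0,T],\R^d)$, with $\vk g(t)=\vk 1-\vk ct$.
For $\delta>0$ the set
\[
F_\delta:=\bigl\{\vk f:\ \vk f(t)\ge\vk a\ \text{ and }\ T-t+\norm{\vk f(T)-\ta}\ge\delta
\ \text{ for some } t\in[0,T]\bigr\}
\]
is closed, because $[0,T]$ is compact. Take $\vk f\in F_\delta$ and a corresponding $t$.
Put $\vk x=\vk f(t)\ge\vk a$ and $\vk y=\Sigma^{-1}\vk x\neq\vk 0$.
The functional $\ell(\vk\phi)=\sprod{\vk y,\vk\phi(t)}$ shows that
\[
\mathcal R(\vk f)\ge\tfrac12\vk x^\top\Sigma^{-1}\vk x
+\tfrac12\vk y^\top\bigl(\Sigma-\Sigma(t)\bigr)\vk y>\Lambda(\vk a).
\]
Indeed, if $t<T$, the first summand is at least $\Lambda(\vk a)$ and the second is positive by {\bf B0}.
If $t=T$, then $\vk x\ne\ta$ and the first summand exceeds $\Lambda(\vk a)$.
The infimum of $\mathcal R$ over $F_\delta$ is attained when finite, so it too exceeds $\Lambda(\vk a)$.
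Since $u^{-2}\ln q(u)=-\Lambda_u(\vk a)\to-\Lambda(\vk a)$, we get
\[
\pk{\vk X+\vk g\in uF_\delta}=o(q(u))\qquad\text{for every }\delta>0 .
\]
By a diagonal argument this remains true with $\delta$ replaced by some $\delta'_u$ tending to $0$
slowly enough. Now $\vk\xi_u(r)>-u\vk 1$ means that $\vk X(t)+\vk g(t)>u\vk a$ at $t=T-r/u^2$.
Thus \eqref{eq:local} holds with $N_u:=\{\vk X+\vk g\in uF_{\delta'_u}\}$ and
$\delta_u:=\delta'_u+(1+\norm{\vk g(T)})/u$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:line}}

Here the tool is the Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT07}.
If $V_1,V_2$ are continuous real Gaussian processes on a compact metric space, with the same mean
function and with $\var(V_1(r)-V_1(r'))\le\var(V_2(r)-V_2(r'))$ for all $r,r'$, then
$\E{\max V_1}\le\E{\max V_2}$.

\begin{proof}[Proof of Lemma \ref{lem:line}]
By stationarity of the increments,
\[
\cov\bigl(Z_i(T)-Z_i(T-s),Z_i(T)\bigr)=\tfrac12\bigl(v_i(T)-v_i(T-s)+v_i(s)\bigr).
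\]
Regression on $\vk X(T)$ therefore gives $\vk X(T-s)=\vk X(T)-G(s)\vk X(T)+\vk Y(s)$, where $\vk Y$ is
a continuous centered Gaussian process independent of $\vk X(T)$, $\vk Y(0)=\vk 0$, and, by {\bf BII},
\[
G(s)=A\diag\Bigl(\frac{v_i(T)-v_i(T-s)+v_i(s)}{2v_i(T)}\Bigr)A^{-1}
=\frac s2AQA^{-1}+o(s),\qquad s\downarrow0 .
\]
For $s=r/u^2>0$ we obtain
\[
\vk\xi_u(r)-\vk\xi_u+r\vk b
=u\vk Y(s)+r\Bigl(\vk b-\frac{G(s)}{s}\,\frac{\vk X(T)}{u}+\frac{\vk c}{u}\Bigr).
\]
For large $u$, the bracket has norm at most $\ep/2$ whenever $s\le\delta_u$ and
$\norm{\vk X(T)/u-\ta}\le\delta_u$. Hence \eqref{eq:line} holds with
\[
M_u:=\max_{0\le r\le\delta_uu^2}\bigl(\norm{u\vk Y(r/u^2)}-\ep r/2\bigr)\ge0,
\]
and $M_u$ is independent of $\vk\xi_u$.

It remains to bound the exponential moments. The variable $M_u$ is the largest of the $2d$ nonnegative
variables $M=\max_r(V(r)-\ep r/2)$, where $V(r)=\pm uY_i(r/u^2)$. So $e^{LM_u}-1$ is at most the sum of
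the corresponding $e^{LM}-1$, and it suffices to show that $\E{e^{LM}}\to1$ for each of them.
Passing to regression residuals does not increase variances, so for $r,r'\in[0,\delta_uu^2]$,
\[
\var\bigl(V(r)-V(r')\bigr)\le u^2\sum_{j=1}^dA_{ij}^2\,v_j\bigl(|r-r'|/u^2\bigr)\le\eta_u|r-r'|,
\]
where $0<\eta_u\to0$ by {\bf BII}. Let $B$ be a standard Brownian motion. Then
$M^*:=\sup_{r\ge0}(\sqrt{\eta_u}B(r)-\ep r/2)$ is exponentially distributed with mean $\eta_u/\ep$.

Given $x\ge0$, compare $V(r)-\ep r/2-x$ with $\sqrt{\eta_u}B(r)-\ep r/2-x$ on $[0,\delta_uu^2]$, after
adding one isolated index at which both processes equal $0$. Since $V(0)=B(0)=0$, the hypothesis of the
Sudakov--Fernique inequality also holds for pairs involving the new index. It follows that
$\E{(M-x)^+}\le\E{(M^*-x)^+}$ for all $x\ge0$. In view of the identity
$e^{Lm}=1+Lm+L^2\int_0^\infty e^{Lx}(m-x)^+\,dx$ for $m\ge0$, we conclude that, for large $u$,
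\[
1\le\E{e^{LM}}\le\E{e^{LM^*}}=\frac1{1-L\eta_u/\ep}\to1 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:grid}}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
Write $\vk\zeta_u:=\vk\xi_u\pm M_u\vk 1$ and $H_u(\vk y):=\pk{\vk\zeta_u>\vk y}/q(u)$, and fix
$L>\sprod{\vk\lambda,\vk 1}$. By independence and Lemma \ref{lem:ratio}, for large $u$ and all
$\vk y\in\R^d$, $\gamma>0$,
\begin{equation}\label{eq:H}
\pk{M_u\le\gamma}\Psi_u(\vk y+\gamma\vk 1)\le H_u(\vk y)
\le e^{-\sprod{\vk\lambda_u,\vk y}}\,\E{e^{LM_u}} .
\end{equation}
Here $\E{e^{LM_u}}\to1$, and hence $\pk{M_u\le\gamma}\to1$. Letting $u\to\infty$ and then $\gamma\to0$
shows that $H_u(\vk y)\to e^{-\sprod{\vk\lambda,\vk y}}$. Since $\vk\lambda_u\to\vk\lambda$,
\eqref{eq:H} also provides a constant $K$ such that, for large $u$,
\begin{equation}\label{eq:geom}
H_u(\vk x+k\vk w)\le Ke^{-k\sprod{\vk\lambda,\vk w}/2},\qquad k\in\N_0 .
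\end{equation}

Let $E_k:=\{\vk\zeta_u>\vk x+k\vk w\}$. The indices $k$ for which $E_k$ occurs are consecutive, because
an orthant is convex. There are finitely many of them, because $\sprod{\vk\lambda,\vk w}>0$ forces
$\vk w$ to have a positive coordinate. Thus $\bigcup_kE_k$ is the disjoint union of the events
$E_k\setminus E_{k+1}$. As $E_k\cap E_{k+1}=\{\vk\zeta_u>\vk x+k\vk w+\vk w^+\}$, we have
\[
\frac{\pk{\bigcup_kE_k}}{q(u)}
=\sum_{k=0}^\infty\bigl(H_u(\vk x+k\vk w)-H_u(\vk x+k\vk w+\vk w^+)\bigr).
\]
By \eqref{eq:geom} we may pass to the limit term by term, which gives
\[
\sum_{k=0}^\infty e^{-\sprod{\vk\lambda,\vk x+k\vk w}}\bigl(1-e^{-\sprod{\vk\lambda,\vk w^+}}\bigr)
=e^{-\sprod{\vk\lambda,\vk x}}\mathcal S(\vk w).
\]
Finally, \eqref{eq:geom} implies $\sum_{k>u}\pk{E_k}=o(q(u))$, so the restriction $k\le u$ does not
change the limit.
\end{proof}

\begin{thebibliography}{10}

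\bibitem{BDK}
K.~Bisewski, K.~D\c{e}bicki, and N.~Kriukov, ``Simultaneous ruin probability for multivariate Gaussian
risk model,'' {\em arXiv:2110.13477}, 2021.

\bibitem{Ber85}
S.~M. Berman, ``An asymptotic formula for the distribution of the maximum of a Gaussian process with
stationary increments,'' {\em J. Appl. Probab.}, vol.~22, no.~2, pp.~454--460, 1985.

\bibitem{Tal88}
M.~Talagrand, ``Small tails for the supremum of a Gaussian process,''
{\em Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~24, no.~2, pp.~307--315, 1988.

\bibitem{DeR02}
K.~D\c{e}bicki and T.~Rolski, ``A note on transient Gaussian fluid models,''
{\em Queueing Systems}, vol.~41, no.~4, pp.~321--342, 2002.

\bibitem{DKMR10}
K.~D\c{e}bicki, K.~M. Kosi\'nski, M.~Mandjes, and T.~Rolski, ``Extremes of multidimensional Gaussian
processes,'' {\em Stochastic Process. Appl.}, vol.~120, pp.~2289--2301, 2010.

\bibitem{DHW20}
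K.~D\c{e}bicki, E.~Hashorva, and L.~Wang, ``Extremes of vector-valued Gaussian processes,''
{\em Stochastic Process. Appl.}, vol.~130, no.~9, pp.~5802--5837, 2020.
Numbering as in arXiv:1911.06350.

\bibitem{INS26}
P.~Ievlev, S.~Novikov, and T.~Shashkov, ``Asymptotic behavior of path functionals for vector-valued
Gaussian processes at high levels,'' {\em arXiv:2607.16502}, 2026.

\bibitem{SV26}
``Exact asymptotics for Gaussian extremes: scalar methods and vector extensions,''
preprint, {\em arXiv:2612.45775}.

\bibitem{Has19}
E.~Hashorva, ``Approximation of some multivariate risk measures for Gaussian risks,''
{\em J. Multivariate Anal.}, vol.~169, pp.~330--340, 2019.

\bibitem{Roc70}
R.~T. Rockafellar, {\em Convex Analysis}. Princeton University Press, 1970.

\bibitem{Vit00}
R.~A. Vitale, ``Some comparisons for Gaussian processes,''
{\em Proc. Amer. Math. Soc.}, vol.~128, pp.~3043--3046, 2000.

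\bibitem{DS89}
J.-D. Deuschel and D.~W. Stroock, {\em Large Deviations}. Academic Press, 1989.

\bibitem{DZ98}
A.~Dembo and O.~Zeitouni, {\em Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{Pre73}
A.~Pr\'ekopa, ``On logarithmic concave measures and functions,''
{\em Acta Sci. Math. (Szeged)}, vol.~34, pp.~335--343, 1973.

\bibitem{AT07}
R.~J. Adler and J.~E. Taylor, {\em Random Fields and Geometry}. Springer, 2007.

\end{thebibliography}

\end{document}
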